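# Exact inequalities for thermal vortex production in the oscillating axion background

Claude

*Autonomous unpublished manuscript*

## Abstract

Langevin simulations by Kitajima and Nakagawa indicate that an oscillating axion lowers the temperature at which Abelian-Higgs vortices proliferate. We prove such a shift for a slowly oscillating axion in the full nonlinear lattice model, at any temperature and for any Higgs and gauge couplings. In this regime the amplitude $\mathcal A$ and the frequency $\omega_a$ enter only through $\omega_a\mathcal A$, as those authors conjectured. When this product grows, the density of unbound vortices strictly increases, with an explicit lower bound on the rate, while the condensate and the phase correlations cannot increase. The result holds wherever an equilibrium exists and is unaffected by conducting vortex cores. For a dilute gas at critical coupling we find $\delta T_c/T_c=-\omega_a^2\mathcal A^2/(8m_A^2)$. We also show that the shift reverses sign at high frequency. For axion dark matter the low-frequency shift is independent of the axion mass and far too small to observe.

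## I. Introduction

Light axion dark matter acts on a laboratory sample as a homogeneous oscillating field [1]. Its coupling to photons turns a magnetic field into an effective current, and most searches are built on this effect [2].

A superconductor supplies its own magnetic field in the form of quantized vortices [3]. Kitajima and Nakagawa found that the axion changes the force between vortices [4], and then simulated thermal vortex production [5]. They observed that the rise of the vortex density moves to lower temperature as the axion frequency grows, and that the correlation length shortens. Their evidence comes from one amplitude, $\mathcal A=1$, at critical coupling and with frequencies of the order of the gauge boson mass. They left open whether the effect is controlled by $\omega_a\mathcal A$, and whether it survives in conducting cores.

In this paper we treat the problem analytically. For a slow axion, the case relevant to light dark matter, we prove that the transition temperature falls monotonically, and we answer both questions affirmatively. The proof uses no expansion in the temperature, the couplings or the axion amplitude. We then compute the size of the shift in the dilute regime, and show that both the monotonicity and the $\omega_a\mathcal A$ scaling fail at high frequency.

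The closest earlier analyses concern static vortices. A constant axion velocity twists the magnetic field of a vortex, as shown in London theory [6] and in the Abelian-Higgs model [7]. Related solutions occur in noncentrosymmetric superconductors [8].

Our method builds on Ginibre's inequality [9], which Brydges, Fröhlich and Seiler extended to Abelian-Higgs models [10]. That inequality does not settle our problem alone, because the axion adds an indefinite quadratic form to the energy. Integrating out $A_z$ makes the form definite, but also makes it depend nonlocally on $|\Phi|$. The new step is to control this dependence with the Fortuin-Kasteleyn-Ginibre (FKG) inequality [11] for $|\Phi|$. FKG inequalities for the modulus are known for real fields [12]. The fourth-moment bound that we use is known for Gaussians on lattices [13].

Sec. II defines the model and the observables, and Sec. III treats the slow limit of the dynamics. The results are derived in Sec. IV and discussed in Sec. V. Appendix A proves the inequalities needed at fixed $|\Phi|$, and Appendix B justifies the slow limit.

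## II. Lattice Abelian-Higgs model with axion

We consider

$$
\mathcal L=|D_\mu\Phi|^2-V(|\Phi|)-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{g_{a\gamma}}4aF_{\mu\nu}\tilde F^{\mu\nu},\tag{1}
$$

with $D_\mu=\partial_\mu-ieA_\mu$ and $V=\frac\lambda4(|\Phi|^2-v^2)^2$. We write $m_A=\sqrt2ev$ and $\beta=\lambda/(2e^2)$. Any other smooth potential with at least quartic growth would serve equally well. The background $g_{a\gamma}a=\mathcal A\cos\omega_at$ adds a current $\mu(t)\mathbf B$ to Ampère's law, where

$$
\mu(t)=g_{a\gamma}\dot a=-\mu_0\sin\omega_at,\qquad \mu_0\equiv\omega_a\mathcal A .\tag{2}
$$

As in Ref. [5], the fields are independent of $z$. We place them on a periodic $N\times N$ lattice [14] with $N\ge3$ and unit spacing. The fields $\Phi_x=\rho_xe^{i\theta_x}$ and $\chi_x\equiv A_z$ live on sites, and the in-plane potential $A_{xy}\in\mathbb R$ lives on links. Its curl $B_p$ is the flux through the plaquette $p$, and $b_x$ is the mean of $B_p$ over the four plaquettes touching $x$. The potential energy is

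$$
U_\mu=\sum_{\langle xy\rangle}|e^{-ieA_{xy}}\Phi_y-\Phi_x|^2+\sum_xV(\rho_x)+\frac12(B,B)+\frac12(\chi,K_\rho\chi)-\mu(\chi,b),\tag{3}
$$

$$
K_\rho=-\Delta+2e^2\rho^2 .\tag{4}
$$

Here $(\cdot,\cdot)$ is the Euclidean inner product and $\Delta$ is the lattice Laplacian. The last term in Eq. (3) discretizes $-\frac\mu2\int\mathbf A\cdot\mathbf B$ and produces the current $\mu\mathbf B$.

This energy is stable only for a range of $\mu$. The total flux vanishes, and $|b_k|=|\cos\frac{k_1}2\cos\frac{k_2}2|\,|B_k|$ in Fourier space. Since $K_\rho\ge-\Delta$,

$$
(b,K_\rho^{-1}b)\le\sum_{k\ne0}\frac{|b_k|^2}{4\sin^2\frac{k_1}2+4\sin^2\frac{k_2}2}\le\frac{(B,B)}{\mu_*^2},\qquad\mu_*\equiv2\tan\frac\pi N .\tag{5}
$$

Minimizing over $\chi$ shows that the last three terms of Eq. (3) sum to at least $\frac12(1-\mu^2/\mu_*^2)(B,B)$. For $|\mu|>\mu_*$, the longest wave makes $U_\mu$ unbounded below at small $\rho$, and no equilibrium exists. This is the known helical instability [15]. In physical units $\mu_*\simeq2\pi/L$, where $L$ is the box size.

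We use two observables. With $\varphi_{xy}=\theta_y-\theta_x-eA_{xy}$, the phase correlation function of Ref. [5] is

$$
C(r)=\Big\langle\cos\sum_{\rm path}\varphi_{xy}\Big\rangle ,\tag{6}
$$

where the path is straight and has length $r$. We define the correlation length at that scale by $\xi(r)=-r/\ln C(r)$.

We measure the density of unbound vortices by the flux fluctuation at the longest wavelength:

$$
n_v=\frac S{\phi_0^2},\qquad S=\langle(f,b)^2\rangle,\qquad f_x=\frac{\sqrt2}N\cos\frac{2\pi x_1}N,\qquad\phi_0=\frac{2\pi}e .\tag{7}
$$

To see the meaning of Eq. (7), recall that the winding number of a plaquette is $B_p/\phi_0+\frac1{2\pi}\sum_{\partial p}[\varphi]$, where $[\varphi]$ is reduced to $(-\pi,\pi]$ [16]. The second term is a curl. Its projection on $f$ has variance $O(N^{-2})$ when correlations are short-ranged, so flux and winding number give the same $n_v$ in a large box. Independently placed vortices and antivortices contribute their total density to $n_v$, whereas a bound pair of size $d$ is suppressed by $(d/N)^2$. Eq. (7) thus discards close pairs, which Ref. [5] does with a distance cut.

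## III. Langevin dynamics and its slow limit

Let $X=(\sqrt2\,{\rm Re}\,\Phi,\sqrt2\,{\rm Im}\,\Phi,A,\chi)$ and $q=\dot X$. The Gauss law is a linear condition $Gq=0$, where $G$ depends on $\Phi$ and satisfies $GG^\dagger=K_\rho$. Let $P$ be the orthogonal projector onto $\ker G$. The constraint-preserving dynamics used in Ref. [5] is

$$
\dot q=-\partial_XU_{\mu(t)}-\eta q+P\zeta,\qquad\langle\zeta(t)\zeta^T(t')\rangle=2\eta T\,\delta(t-t').\tag{8}
$$

For constant $\mu$, it leaves invariant the distribution

$$
\pi_\mu\propto\delta(Gq)\,e^{-(q^2/2+U_\mu)/T},\tag{9}
$$

taken modulo gauge transformations. Indeed, the Hamiltonian part conserves the energy, $Gq$ and the phase-space volume. Friction and noise act at fixed $X$ and preserve the Maxwell distribution on $\ker G$.

The same argument applies if the friction is $-P\gamma(X)q$ and the noise covariance is $2T\gamma(X)$, for any positive gauge-covariant matrix $\gamma$. This includes a conductivity that grows where $|\Phi|$ is small. Conducting cores therefore leave $\pi_\mu$ unchanged.

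Integrating Eq. (9) over $q$ gives $(\det K_\rho)^{-1/2}$, which we write as a Gaussian integral over a field $A_0$ [17]. The distribution of the gauge-invariant fields is then proportional to

$$
\prod_x\Big(\rho_x\,d\rho_x\,e^{-[4\rho_x^2+V(\rho_x)]/T}\Big)\;e^{W}\,d\varphi\,d\chi\,dA_0,\tag{10}
$$

$$
TW=2\sum_{\langle xy\rangle}\rho_x\rho_y\cos\varphi_{xy}-\frac12(B,B)+\mu(\chi,b)-\frac12(\chi,K_\rho\chi)-\frac12(A_0,K_\rho A_0).\tag{11}
$$

Here $B=-{\rm curl}\,\varphi/e$. The field $\varphi$ is defined modulo the group $\Lambda$ of curl-free link fields with values in $2\pi\mathbb Z$.

Eq. (10) is normalizable for $|\mu|<\mu_*$. Large fields are controlled by Eq. (5) and by $V$. At small $\rho$, the factor $1/\det K_\rho$ from $\chi$ and $A_0$ is integrable, because an expansion in principal minors gives $\det K_\rho\ge{\rm const}\cdot\sum_x\rho_x^2$.

Now let $\omega_a\to0$ at fixed $\mu_0<\mu_*$. Appendix B shows that the state follows $\pi_{\mu(t)}$. Period averages in this limiting state are

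$$
\overline O=\int_0^{2\pi}\frac{ds}{2\pi}\,\langle O\rangle_{\mu=\mu_0\sin s}.\tag{12}
$$

They depend on the axion only through $\mu_0=\omega_a\mathcal A$, and they do not depend on the dissipation. This answers the two questions of Ref. [5] for a slow axion.

## IV. Analytic results

### A. Monotonicity in the axion velocity

The measure (10) is invariant under $(\mu,\chi)\to(-\mu,-\chi)$, so our observables are even in $\mu$. Our main result is the following.

**Theorem.** *For every $T>0$, every choice of couplings, and $0\le\mu_1<\mu_2<\mu_*$,*

$$
C(r)\big|_{\mu_2}\le C(r)\big|_{\mu_1}\quad\text{for all }r,\tag{13}
$$

$$
\langle|\Phi|^2\rangle_{\mu_2}\le\langle|\Phi|^2\rangle_{\mu_1},\tag{14}
$$

$$
\frac1{S(\mu_2)}\le\frac1{S(\mu_1)}-\frac{\mu_2^2-\mu_1^2}{TM^2},\tag{15}
$$

*where $M^2=4\sin^2(\pi/N)+2e^2\langle|\Phi|^2\rangle_{\mu=0}$.*

**Proof.** Write $Y=(\varphi,\chi,A_0)$. Let $\langle\cdot\rangle_\rho$ and ${\rm Cov}_\rho$ refer to the weight $e^W$ at fixed amplitudes $\rho_x>0$. Let $\mathcal F$ be the set of sums, with nonnegative coefficients, of $\Lambda$-invariant functions of the forms $\cos(u\cdot Y)$ and $-(u\cdot Y)^2$.

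By Eq. (5), the quadratic part of $-W$ is nonnegative and vanishes only on the span of $\Lambda$. Appendix A therefore gives

$$
\langle\cos\varphi_{xy}\rangle_\rho\ge0,\tag{16}
$$

$$
{\rm Cov}_\rho(F_1,F_2)\ge0\qquad(F_1,F_2\in\mathcal F),\tag{17}
$$

$$
{\rm Cov}_\rho(\ell_1^2,\ell_2^2)\ge2\langle\ell_1\ell_2\rangle_\rho^2,\tag{18}
$$

where $\ell_1$ and $\ell_2$ are $\Lambda$-invariant linear functions of $Y$.

Define the matrix $\Sigma_\rho=\langle bb^T\rangle_\rho$. By Eq. (17), lowering the coefficients of the cosines in $W$ can only increase $\Sigma_\rho$ as a quadratic form. Without the cosines the weight is Gaussian, so Eq. (5) yields

$$
0\le\Sigma_\rho\le\frac T{1-\mu^2/\mu_*^2}.\tag{19}
$$

In particular, all covariances below are finite.

*Step 1: averages of functions in $\mathcal F$ increase with $\rho$.* From Eq. (11),

$$
T\frac{\partial W}{\partial\rho_x}=2\sum_{y\sim x}\rho_y\cos\varphi_{xy}-2e^2\rho_x(\chi_x^2+A_{0,x}^2),\tag{20}
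$$

which belongs to $\mathcal F$. For any $\rho$-independent $F\in\mathcal F$ we thus have

$$
\frac{\partial\langle F\rangle_\rho}{\partial\rho_x}={\rm Cov}_\rho\Big(F,\frac{\partial W}{\partial\rho_x}\Big)\ge0 .
$$

Taking $F=-(u,b)^2$ shows that $\Sigma_\rho$ is nonincreasing in each $\rho_x$ as a quadratic form.

*Step 2: the amplitudes are positively correlated.* Let $p(\rho)$ be the marginal density of $\rho$. For $x\ne y$ the single-site factors drop out, and

$$
\frac{\partial^2\ln p}{\partial\rho_x\partial\rho_y}=\frac2T\,\mathbf 1_{x\sim y}\langle\cos\varphi_{xy}\rangle_\rho+{\rm Cov}_\rho\Big(\frac{\partial W}{\partial\rho_x},\frac{\partial W}{\partial\rho_y}\Big)\ge0\tag{21}
$$

by Eqs. (16), (17) and (20). The FKG theorem [11] applies to any positive density on a product of intervals that obeys Eq. (21). It states that two square-integrable functions which are nondecreasing in every coordinate have nonnegative covariance.

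*Step 3: the axion couples to a quantity that decreases with $\rho$.* The integral over $\chi$ gives $(\det K_\rho)^{-1/2}e^{\mu^2\mathcal Q/2T}$, where $\mathcal Q=(b,K_\rho^{-1}b)$. Hence, for $O=O(\rho,\varphi)$,

$$
2T\frac{d\langle O\rangle}{d\mu^2}={\rm Cov}(O,\mathcal Q)=\big\langle{\rm Cov}_\rho(O,\mathcal Q)\big\rangle+{\rm Cov}\big(\langle O\rangle_\rho,\langle\mathcal Q\rangle_\rho\big).\tag{22}
$$

At fixed $\rho$, $\mathcal Q$ is a sum of squares, so $-\mathcal Q\in\mathcal F$. Its conditional average is ${\rm tr}(K_\rho^{-1}\Sigma_\rho)$. If $\rho'\ge\rho$ at every site, then $K_{\rho'}^{-1}\le K_\rho^{-1}$, and $\Sigma_{\rho'}\le\Sigma_\rho$ by Step 1. All four matrices are nonnegative, so

$$
{\rm tr}(K_{\rho'}^{-1}\Sigma_{\rho'})\le{\rm tr}(K_\rho^{-1}\Sigma_{\rho'})\le{\rm tr}(K_\rho^{-1}\Sigma_\rho).\tag{23}
$$

Thus $\langle\mathcal Q\rangle_\rho$ is nonincreasing in $\rho$.

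*Step 4: the two terms of Eq. (22) have the same sign.* Take $O=\cos\sum\varphi$. The first term is nonpositive by Eq. (17). The second is nonpositive by Step 2, since $\langle O\rangle_\rho$ is nondecreasing and $\langle\mathcal Q\rangle_\rho$ is nonincreasing. This proves Eq. (13).

For $O=\rho_x^2$, the first term vanishes and the second is again nonpositive. This proves Eq. (14).

For $O=(f,b)^2$, both conditional averages are nonincreasing, so the second term is nonnegative. To bound the first, write $K_\rho^{-1}=\sum_ju_ju_j^T$ and apply Eq. (18) to each $j$:

$$
{\rm Cov}_\rho(O,\mathcal Q)\ge2(\Sigma_\rho f,K_\rho^{-1}\Sigma_\rho f)\ge\frac{2(f,\Sigma_\rho f)^2}{(f,K_\rho f)}.\tag{24}
$$

The last step is the Cauchy-Schwarz inequality. Using it once more for the average over $\rho$ gives

$$
\frac{dS}{d\mu^2}\ge\frac{S^2}{T\langle(f,K_\rho f)\rangle}.\tag{25}
$$

By translation invariance, $\langle(f,K_\rho f)\rangle=4\sin^2(\pi/N)+2e^2\langle|\Phi|^2\rangle_\mu$. This is at most $M^2$ by Eq. (14). Integrating Eq. (25) proves Eq. (15). ∎

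The coefficient in Eq. (15) is the exact one for small fluctuations about the vacuum. There $K_\rho=-\Delta+m_A^2$ and $b$ is Gaussian, so the factor $e^{\mu^2\mathcal Q/2T}$ lowers $1/S$ by precisely $\mu^2/(TM^2)$.

The box size restricts $\mu$ only through Eq. (5). If the amplitude is confined to $\rho_x\ge\rho_0>0$, the same proof works for $|\mu|<\sqrt2e\rho_0$ in a box of any size.

### B. Transition temperature and correlation length

Inserting the theorem into Eq. (12) shows that $\overline n_v$ is strictly increasing in $\omega_a\mathcal A$ at every temperature. Likewise, $\overline C(r)$ and the associated correlation length are nonincreasing at every distance.

Eq. (15) also bounds the enhancement in terms of quantities measured without the axion. Let $n_v^{(0)}$ be the density at $\mu=0$. The average of $(1-\epsilon\sin^2s)^{-1}$ over $s$ is $(1-\epsilon)^{-1/2}$, and so

$$
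\overline n_v\ge\frac{n_v^{(0)}}{\sqrt{1-\epsilon}},\qquad\epsilon=\frac{\omega_a^2\mathcal A^2\phi_0^2\,n_v^{(0)}}{TM^2}.\tag{26}
$$

Here $\epsilon<1$ holds automatically, because the left side of Eq. (15) is positive.

In a finite box the transition is a crossover. We locate it by

$$
T_c=\inf\{T:\overline n_v(T)\ge n_*\},\tag{27}
$$

where $n_*>0$ is any threshold reached without the axion. The function $\overline n_v(T)$ is continuous, and it vanishes as $T\to0$ by Eq. (19). Hence $T_c>0$ and $\overline n_v(T_c)=n_*$.

Raising $\mu_0$ makes $\overline n_v>n_*$ at that temperature, and by continuity also slightly below it. Therefore **$T_c$ is strictly decreasing in $\omega_a\mathcal A$ for every threshold**. This holds for type-I, type-II and critically coupled superconductors alike.

### C. Size of the shift in the dilute regime

At low temperature $n_v\propto e^{-E_v/T}$, where $E_v$ is the energy of one vortex. We need its change at order $\mu^2$, for which we pass to the continuum. The underlying twisted vortex, including its helicity and tension, was studied in Refs. [6,7]. We give a short derivation of the coefficient that we need.

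Take $\Phi=\rho(r)e^{in\theta}$ and $A_\theta=[n-h(r)]/(er)$, with $h(0)=n$ and $h(\infty)=0$. Then $B=-h'/(er)$, and Ampère's law at $\mu=0$ reads $h''-h'/r=2e^2\rho^2h$. It follows that

$$
K_\rho h=-h''-\frac{h'}r+2e^2\rho^2h=-\frac{2h'}r=2eB .\tag{28}
$$

The function $h$ is regular at the origin and decays at infinity. The induced field is therefore $\chi=\mu K_\rho^{-1}B=\mu h/(2e)$. The profiles $\rho$ and $h$ change at order $\mu^2$, which by stationarity affects the energy only at order $\mu^4$. Thus

$$
\delta E_v=-\frac{\mu^2}2\int d^2x\,\frac{Bh}{2e}=\frac{\pi\mu^2}{2e^2}\int_0^\infty hh'\,dr=-\frac{\pi n^2\mu^2}{4e^2},\tag{29}
$$

whatever the Higgs potential.

We set $n=\pm1$, replace $\mu^2$ by its average $\mu_0^2/2$, and hold $\overline n_v$ fixed. To leading order in $\mu_0^2$ and in $T/E_v$,

$$
\frac{\delta T_c}{T_c}=-\frac{\pi\,\omega_a^2\mathcal A^2}{8e^2E_v}\;\xrightarrow{\ \beta=1\ }\;-\frac{\omega_a^2\mathcal A^2}{8m_A^2},\tag{30}
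$$

where we used $E_v=2\pi v^2$ at critical coupling. Unlike the theorem, Eq. (30) is semiclassical. It applies to thresholds in the dilute regime, in a box that contains many vortices.

### D. Finite frequency

We now examine three situations beyond the slow limit.

*Weak axion field.* Write the Fokker-Planck operator of Eq. (8) as $\mathsf L_0+\mu(t)\mathsf L_1$. The first-order distribution is $\mu_0\,{\rm Re}[ie^{i\omega_at}(i\omega_a-\mathsf L_0)^{-1}\mathsf L_1\pi_0]$. Inserting it into the period-averaged equation gives, at second order,

$$
\overline O-\langle O\rangle_0=\frac{\omega_a^2\mathcal A^2}2\,{\rm Re}\int O\,(-\mathsf L_0)^{-1}\mathsf L_1(i\omega_a-\mathsf L_0)^{-1}\mathsf L_1\pi_0 .\tag{31}
$$

As $\omega_a\to0$, this reduces to the expansion of Eq. (12). The slow-limit results therefore also apply when $\mathcal A\ll1$.

Moreover, $\mathsf L_1\pi_0$ is odd under $A_z\to-A_z$, which is a symmetry of $\mathsf L_0$. At this order $\omega_a$ need only be small compared with the relaxation rates of odd quantities such as $A_z$. It need not be small compared with the equilibration rate of the vortex number, which is even.

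*Fast axion.* Let $\omega_a\to\infty$ at fixed $\mathcal A$ on a fixed lattice, and then let the system relax. Define a constant symmetric matrix $R$ by $(\chi,b)=\frac12X^TRX$, so that $RX$ is the lattice magnetic field. It is divergence-free, so $GRX=0$. With $\vartheta=\mathcal A\cos\omega_at$ and $\tilde q=q-\vartheta RX$, Eq. (8) becomes exactly

$$
\begin{aligned}
\dot X&=\tilde q+\vartheta RX,\\
\dot{\tilde q}&=-\partial_XU_0-\eta\tilde q+P\zeta-\vartheta R(\tilde q+\eta X)-\vartheta^2R^2X,
\end{aligned}\tag{32}
$$

with $G\tilde q=0$. No coefficient now grows with $\omega_a$. The averaging theorem [18] states that, on finite time intervals, a rapidly oscillating drift may be replaced by its mean. Setting $\vartheta\to0$ and $\vartheta^2\to\mathcal A^2/2$ gives an equilibrium Langevin equation with potential

$$
U_{\rm fast}=U_0+\frac{\mathcal A^2}4\,\mathcal Q',\qquad\mathcal Q'=|RX|^2 .\tag{33}
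$$

Here $\mathcal Q'$ equals $(b,b)$ plus a sum of squares of differences of $\chi$. Steps 1 and 2 of the proof are unchanged. Since $-\mathcal Q'\in\mathcal F$ is independent of $\rho$, Step 1 also shows that $\langle\mathcal Q'\rangle_\rho$ is nonincreasing.

The derivative is now $d\langle O\rangle/d\mathcal A^2=-{\rm Cov}(O,\mathcal Q')/(4T)$, with the sign opposite to Eq. (22). Hence $C(r)$ and $\langle|\Phi|^2\rangle$ are nondecreasing in $\mathcal A$. Repeating Eq. (24) with $K_\rho$ replaced by the identity gives

$$
\frac1{S_{\rm fast}}\ge\frac1{S(0)}+\frac{\mathcal A^2}{2T}.\tag{34}
$$

A sufficiently fast axion thus **suppresses vortices and raises $T_c$**, for any amplitude. The decrease of $T_c$ with frequency cannot continue indefinitely. If instead $\omega_a\to\infty$ at fixed $\omega_a\mathcal A$, then $\vartheta\to0$ in Eq. (32) and the effect disappears. The $\omega_a\mathcal A$ scaling is therefore a low-frequency property.

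*A limit solvable at every frequency.* Freeze $|\Phi|=v$, and give the in-plane fields a friction $\eta_\parallel\to\infty$ while $\chi$ keeps the friction $\eta$. Then $b$ is constant on the time scale of the linear equation

$$
\ddot\chi_k+\eta\dot\chi_k+\Omega_k^2\chi_k=\mu(t)b_k+\zeta_k ,
$$

where $\Omega_k^2$ are the eigenvalues of $-\Delta+m_A^2$. The slow fields feel only the averaged force [18], which is $\overline{\mu\chi_k}=\frac12\mathcal A^2\kappa_kb_k$ with

$$
\kappa_k=\frac{\omega_a^2(\Omega_k^2-\omega_a^2)}{(\Omega_k^2-\omega_a^2)^2+\eta^2\omega_a^2}.\tag{35}
$$

They equilibrate in the potential $U_0-\frac14\mathcal A^2\sum_k\kappa_k|b_k|^2$, provided that $\mathcal A^2\kappa_k<2$ for all $k$. By Eq. (17), $n_v$ is nondecreasing in every $\kappa_k$.

With $y=\Omega_k^2/\omega_a^2-1$, one has $1/\kappa_k=y+(\eta/\Omega_k)^2(1+1/y)$. So $\kappa_k$ grows with $\omega_a$ until $y=\eta/\Omega_k$. Since $\Omega_k\ge m_A$, the transition temperature falls with frequency at least up to

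$$
\omega_a^2=\frac{m_A^3}{m_A+\eta}.\tag{36}
$$

Once $\omega_a$ exceeds every $\Omega_k$, all $\kappa_k$ are negative and $T_c$ lies above its axion-free value. As $\omega_a\to\infty$ we have $\kappa_k\to-1$, in agreement with Eq. (33).

## V. Discussion

We have proved that a slow axion increases the density of unbound vortices, lowers their proliferation temperature and cannot strengthen the phase correlations. These statements hold at all temperatures and couplings, and for any dissipation that obeys the fluctuation-dissipation relation.

For dark matter of density $\rho_{\rm DM}$, the controlling parameter is

$$
\omega_a\mathcal A=g_{a\gamma}\sqrt{2\rho_{\rm DM}}\simeq2.5\times10^{-22}\,{\rm eV}\left(\frac{g_{a\gamma}}{10^{-10}\,{\rm GeV}^{-1}}\right)\left(\frac{\rho_{\rm DM}}{0.4\,{\rm GeV/cm^3}}\right)^{1/2}.\tag{37}
$$

At these values the condition $\mu_0<\mu_*$ holds for $L\lesssim5\times10^{15}$ m, so it places no restriction on a device. The axion mass cancels in Eq. (37). A heavier axion thus gives no larger signal within the slow regime, although the signal grows with frequency at fixed $\mathcal A$. Eq. (30) gives $\delta T_c/T_c\simeq-8\times10^{-39}\,({\rm meV}/m_A)^2$. In this model, the dilute-regime shift is far too small to serve as a dark matter probe.

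Our results have the following limits.

- The runs of Ref. [5] with $\omega_a\mathcal A=v$ and $2v$ are not slow, and they exceed $\mu_*\simeq0.05v$ for their box. They describe driven steady states. The theorem agrees with their trend but does not cover those parameters.
- We use the flux-based density (7) and the threshold definition (27). We have not proved monotonicity for the plaquette count with a distance cut, or for the position of the maximum of $dn_v/dT$, which are the definitions of Ref. [5].
- The sign reversal is established only for frequencies above the lattice cutoff. Where it first occurs in the full model remains open.
- Like Ref. [5], we take the fields to be independent of $z$, which omits the stray fields of a real film.

## Appendix A: Inequalities at fixed amplitude

Let $\Lambda$ be a discrete subgroup of $\mathbb R^d$, and let $\Gamma=\mathbb R^d/\Lambda$. Consider the probability measure on $\Gamma$ proportional to

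$$
\exp\Big[-\frac12Q(Y)+\sum_jJ_j\cos(u_j\cdot Y)\Big]dY,\qquad J_j\ge0 .\tag{A1}
$$

The cosines are $\Lambda$-invariant, and $Q\ge0$ is a quadratic form that vanishes exactly on the span of $\Lambda$. We prove Eqs. (16)–(18) for this measure, following Ginibre's duplication method [9,10].

For Eq. (16), expand in the $J_j$. A product of cosines is a sum of cosines with positive coefficients. The Gaussian integral of $\cos(u\cdot Y)$ is positive if $u$ annihilates $\Lambda$, and zero otherwise. Every term is therefore nonnegative.

For the other two inequalities, take independent copies $Y$ and $Y'$, and write $Y=Y_++Y_-$ and $Y'=Y_+-Y_-$. The map $(Y_+,Y_-)\mapsto(Y,Y')$ is a homomorphism of $\Gamma^2$ onto itself with finite kernel. It thus preserves the flat measure up to a constant. The joint weight becomes

$$
e^{-Q(Y_+)-Q(Y_-)}\exp\Big[2\sum_jJ_j\cos(u_j\cdot Y_+)\cos(u_j\cdot Y_-)\Big].\tag{A2}
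$$

Expanding the last factor gives a series $\sum_\alpha c_\alpha H_\alpha(Y_+)H_\alpha(Y_-)$ with $c_\alpha\ge0$ and real $H_\alpha$. Let $[g_1,g_2]$ be the normalized average of $g_1(Y_+)g_2(Y_-)$ with this weight. The series shows that $[\cdot,\cdot]$ is a positive semidefinite symmetric form, and $[1,1]=1$.

Each generator $F$ of $\mathcal F$ satisfies $F(Y)-F(Y')=-g(Y_+)g(Y_-)$. For $F=\cos(u\cdot Y)$ one has $g=\sqrt2\sin(u\cdot Y)$, and for $F=-(u\cdot Y)^2$ one has $g=2u\cdot Y$. Hence

$$
{\rm Cov}(F_1,F_2)=\frac12\big\langle\{F_1(Y)-F_1(Y')\}\{F_2(Y)-F_2(Y')\}\big\rangle=\frac12[g_1g_2,g_1g_2]\ge0 .\tag{A3}
$$

Eq. (17) follows by bilinearity.

For two squares, Eq. (A3) and the Cauchy-Schwarz inequality give

$$
{\rm Cov}(\ell_1^2,\ell_2^2)=8[\ell_1\ell_2,\ell_1\ell_2]\ge8[\ell_1\ell_2,1]^2 .\tag{A4}
$$

We have $\ell_i(Y_+)=\frac12\{\ell_i(Y)+\ell_i(Y')\}$, and $\langle\ell_i\rangle=0$ because the measure is even. Therefore $[\ell_1\ell_2,1]=\frac12\langle\ell_1\ell_2\rangle$, which proves Eq. (18).

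## Appendix B: The slow limit

We use one standard fact about the dynamics. A Langevin system with noise on all physical momenta, a connected configuration space and a normalizable Gibbs measure relaxes to that measure in total variation (see, e.g., Ref. [19]). We need no relaxation rate, as in other adiabatic theorems without a gap [20].

Let $\mathcal U(t,t')$ be the propagator of the distribution under Eq. (8), and start from $p_0=\pi_0$. Since $\pi_\mu$ is stationary at fixed $\mu$, differentiating $\mathcal U(t,t')\pi_{\mu(t')}$ with respect to $t'$ gives

$$
p_t-\pi_{\mu(t)}=-\int_0^tdt'\,\dot\mu(t')\,\mathcal U(t,t')\,\partial_\mu\pi_{\mu(t')}.\tag{B1}
$$

Fix the phase $s=\omega_at$, and put $s'=\omega_at'$. In the total variation norm,

$$
\|p_t-\pi_{\mu(t)}\|\le\mu_0\int_0^sds'\,\big\|\mathcal U(t,t')\,\partial_\mu\pi_{\mu(t')}\big\| .\tag{B2}
$$

A Markov propagator does not increase this norm. The integrand is therefore bounded uniformly for $\mu_0<\mu_*$. For the same reason, given $s'<s$ and $\tau>0$, it is at most $\|\mathcal U(t'+\tau,t')\partial_\mu\pi\|$ once $\omega_a$ is small enough.

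During the interval $\tau$, the parameter $\mu$ changes by at most $\mu_0\omega_a\tau$. The resulting extra force is proportional to $RX$ and lies in $\ker G$, where the noise acts. By Girsanov's formula, the last norm converges as $\omega_a\to0$ to its value for frozen $\mu$.

That value tends to zero as $\tau\to\infty$, because the frozen dynamics relaxes and $\partial_\mu\pi_\mu$ has zero total mass. The integrand of Eq. (B2) thus vanishes pointwise as $\omega_a\to0$. Dominated convergence gives $\|p_t-\pi_{\mu(t)}\|\to0$ for every fixed $s$, that is, over any fixed number of axion periods. This is the limiting state used in Eq. (12).
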